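\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\caA}{\mathcal{A}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\error}{\caO(L^{-\infty})}
\newcommand{\Qb}{\overline{Q}}

\begin{document}

\title{A short proof of the index theorem for many-body charge transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachmann, Bols, De Roeck and Fraas proved that a local, charge conserving
unitary transports an integer mean charge across a line, provided it preserves
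a clustering state with local charge fluctuations. We give a short proof of
their theorem, with the same hypotheses and the same error bound. We show that
the state is an eigenvector of one explicit operator $N$, the eigenvalue being
minus the transported charge, and that $\ep{2\pi\iu N}$ has expectation one.
Each of the two steps is a few lines of algebra and clustering. The continuous
flux threading and the differential equation of the earlier proofs are not
needed.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{sec:intro}
%======================================================================

A quantity that is both continuous and integer-valued stays constant along a
path of states, and so it can tell quantum phases apart. Well-known instances
are the Hall conductance \cite{Laughlin,HM}, the charge pumped in an adiabatic
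cycle \cite{Thouless}, and the filling in the Lieb-Schultz-Mattis theorem
\cite{LSM,Oshikawa,Hastings}. In \cite{BBDF}, Bachmann, Bols, De Roeck and
Fraas derived the quantization of all three from one theorem about a unitary
and an invariant state. It is a many-body counterpart of the index of a pair
of projections \cite{ASS}.

This paper gives a simpler proof of that theorem. The proof is contained in
Section~\ref{sec:proof}, and it relies on no result from the literature.

\subsection{The index}\label{sub:index}

We begin informally, ignoring errors that vanish for large systems. Let $Q$ be
the charge in one half of a torus. This half has two boundaries, $\partial_-$
and $\partial_+$, which are far apart. A local, charge conserving unitary $U$
changes $Q$ only near them:
\[
U^*QU=Q+T_-+T_+ .
\]
A constant can be moved between $T_-$ and $T_+$, and one chooses it so that
$Q+T_-$ has integer spectrum. The state $\Omega$ is clustering and invariant
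under $U$. Its charge fluctuations are local, which means that it is
annihilated by a dressed charge $\Qb=Q-K_--K_+$, with $K_\pm$ located at
$\partial_\pm$. The index is the expectation $\av{T_-}$ in the state $\Omega$,
and the theorem says that it is an integer.

To see why, let $U$ act on the two ends of the dressed charge one at a time:
\begin{alignat*}{2}
\Qb      &= Q-K_-            &&-K_+,\\
N        &= Q-K_-            &&+(T_+-U^*K_+U),\\
U^*\Qb U &= Q+(T_--U^*K_-U)  &&+(T_+-U^*K_+U).
\end{alignat*}
The first and the last operator annihilate $\Omega$. The vector $N\Omega$ can
therefore be created from $\Omega$ in two ways: by $N-\Qb$, which acts at
$\partial_+$, and by $N-U^*\Qb U$, which acts at $\partial_-$. In a clustering
state, such a vector must be a multiple of $\Omega$. Taking the expectation
identifies the multiple, and $N\Omega=-\av{T_-}\Omega$.

Next, since charge is integer, each of $\ep{2\pi\iu N}$ and $\ep{2\pi\iu\Qb}$
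is a product of two unitaries, one at each boundary. The factors at
$\partial_-$ are equal, and those at $\partial_+$ are conjugate under $U$. By
clustering and invariance, the two products have the same expectation. This
says that $\ep{-2\pi\iu\av{T_-}}=1$.

\subsection{Earlier proofs}\label{sub:earlier}

The proof in \cite{BBDF} is a version of Laughlin's flux threading argument.
Its authors later streamlined it and extended it to degenerate gapped ground
states \cite{PRB,Rational}. To our knowledge, theirs is the simplest many-body
proof so far. It is reviewed in \cite{BF} and adapted to infinite volume in
\cite{KS}. Already for a single state, the proofs in \cite{BBDF,PRB,Rational}
all go through the following steps.
\begin{enumerate}
\item[(a)] For every flux $\phi\in[0,2\pi]$, the unitary
$U^*\ep{\iu\phi\Qb}U\ep{-\iu\phi\Qb}$ is written as a product
$Z_-(\phi)Z_+(\phi)$ of boundary unitaries.
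\item[(b)] A lemma shows that if a product of two distant unitaries preserves
the state, then so does each factor. It is applied both to
$Z_-(\phi)Z_+(\phi)$ and to $\ep{2\pi\iu\Qb}$.
\item[(c)] An approximate differential equation in $\phi$ is derived for
$\av{Z_-(\phi)}$, and it is integrated.
\item[(d)] $Z_-(2\pi)$ is identified with a group commutator of two unitaries
that preserve the state.
\end{enumerate}
The present proof has no analogue of (a), (b) or (c). The formula for
$\av{Z_-(\phi)}$ that they produce is replaced by the computation of a single
norm, equation~\eqref{eq:key}. In particular, we never have to show that a
boundary unitary preserves the state. What remains of (d) is the one-line
identity~\eqref{eq:conj}.

Several ingredients are borrowed. The operators $\Qb$, $K_\pm^U$ and $D_\pm$
used below, and the identities \eqref{eq:factor} and \eqref{eq:conj}, come from
\cite{BBDF}. The closest precedent for our strategy is the proof for
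\emph{free} fermions in the supplementary material of \cite{PRB}, whose authors
attribute the approach to Kitaev \cite{Kitaev}. The one-particle version of $N$
appears there, with the two boundaries exchanged. It is shown to commute with
the Fermi projection, and the proof is finished with determinants. That
argument rests on the spatial decay of the matrix elements of the Fermi
projection, and the interacting case is treated in \cite{PRB} by (a)--(d)
instead. Our contribution is to show that clustering alone makes $\Omega$ an
eigenvector of the many-body operator $N$, and that a comparison of two
expectation values then completes the proof.

There are also short proofs of integrality for the index of a pair of pure
states in infinite volume \cite{BST,Drouot}. They concern two states that
differ by a quasi-local unitary. The hypotheses of \cite{BBDF} do not provide
such a unitary at a single boundary, so these results do not apply directly.

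%======================================================================
\section{The index theorem}\label{sec:theorem}
%======================================================================

We recall the setting of \cite{BBDF} in Section~\ref{sub:prelim} and state the
theorem in Section~\ref{sub:statement}. Section~\ref{sub:comments} collects
some comments.

\subsection{Preliminaries}\label{sub:prelim}

\subsubsection{Spatial setup}
Let $L$ be even and let $\Lambda=(\bbZ/L\bbZ)^d$, equipped with the graph
distance. For $X\subset\Lambda$ and $r\geq0$, we set
$X^r=\{x\in\Lambda:\dist(x,X)\leq r\}$. The half-torus and its boundaries are
\[
\Gamma=\{0\leq x_1<\tfrac L2\},\qquad
\partial_-=\{x_1=0\},\qquad
\partial_+=\{x_1=\tfrac L2-1\}.
\]
With $|\cdot|$ the distance to $0$ in $\bbZ/L\bbZ$, the boundaries lie in the
strips
\[
S_-=\{|x_1|\leq\tfrac L8\},\qquad S_+=\{|x_1-\tfrac L2|\leq\tfrac L8\}.
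\]
If $d_1(X,X')=\min\{|x_1-x_1'|:x\in X,\,x'\in X'\}$, then
$d_1(S_-,S_+)\geq L/4$.

\subsubsection{Observables and charge}
The system consists of spins or of fermions on $\Lambda$, with a
finite-dimensional Hilbert space. For spins, $\caA_X$ is the algebra of
operators that act trivially outside $X$. For fermions, it is the algebra of
even polynomials in the creation and annihilation operators at the sites of
$X$. In both cases the $\caA_X$ are unital $*$-algebras that increase with $X$,
and $\caA_X$ commutes with $\caA_{X'}$ when $X$ and $X'$ are disjoint. We use
nothing else about them.

Each site carries a self-adjoint charge $Q_x\in\caA_{\{x\}}$ with integer
spectrum. We write $Q_X=\sum_{x\in X}Q_x$, so that $\ep{2\pi\iu Q_X}=1$ for
every $X$. The charge in the half-torus is $Q=Q_\Gamma$. As in \cite{BBDF}, it
is extensive: $\norm{Q}\leq C|\Lambda|$.

\subsubsection{Large systems}
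All objects depend on $L$, while the constants $c,C>0$ and those implicit in
$\caO(\cdot)$ do not. A quantity is $\error$ if it is $\caO(L^{-k})$ for every
$k$. For numbers, vectors or operators, we write
\[
a\approx b\qquad\text{if}\qquad \norm{a-b}=\error .
\]
This relation survives multiplication by anything whose norm grows at most
polynomially in $L$. Note also that $\norm{\xi}^2\approx0$ is equivalent to
$\xi\approx0$.

\subsubsection{States}
Given a unit vector $\Omega$, we write $\av{A}=\langle\Omega,A\Omega\rangle$
and $\var_\Omega(A)=\norm{(A-\av{A})\Omega}^2$. Thus $\var_\Omega(A)=\error$
means that $A\Omega\approx\av{A}\Omega$.

\subsection{Statement of the theorem}\label{sub:statement}

Let $U\in\caA_\Lambda$ be a unitary and let $\Omega$ be a unit vector, with the
following properties.
\begin{enumerate}
\item[(i)] \emph{Almost locality.} For all $X$, $A\in\caA_X$ and $n\in\bbN$,
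some $R_n\in\caA_{X^n}$ satisfies
\[
\norm{U^*AU-R_n}\leq\norm{A}\,|X|\,\caO(n^{-\infty}).
\]
\item[(ii)] \emph{Local charge conservation.} For some self-adjoint
$T_\pm\in\caA_{S_\pm}$,
\[
U^*QU\approx Q+T_-+T_+ .
\]
\item[(iii)] \emph{Invariance.} $\var_\Omega(U)=\error$.
\item[(iv)] \emph{Local charge fluctuations.} For some self-adjoint
$K_\pm\in\caA_{\partial_\pm^{L/16}}$ with $\norm{K_\pm}\leq C|\Lambda|$,
\[
\var_\Omega(Q-K_--K_+)=\error .
\]
\item[(v)] \emph{Clustering in the $x_1$-direction.} For all $A\in\caA_X$ and
$B\in\caA_{X'}$,
\[
|\av{AB}-\av{A}\av{B}|\leq C\norm{A}\norm{B}\,|X|\,|X'|\,\ep{-c\,d_1(X,X')}.
\]
\end{enumerate}
The splitting in (ii) is normalized by
\begin{equation}\label{eq:choice}
\ep{2\pi\iu(Q+T_-)}\approx1,\qquad \norm{T_\pm}\leq C|\Lambda| .
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{BBDF}}]\label{thm:main}
Under Assumptions \emph{(i)--(v)} and \eqref{eq:choice},
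\[
\dist\big(\langle\Omega,T_-\Omega\rangle,\bbZ\big)=\error .
\]
\end{thm}

\subsection{Comments}\label{sub:comments}

\subsubsection{The hypotheses}
These are the hypotheses of \cite{BBDF}. In particular, no Hamiltonian is
involved, and $U$ need not be connected to the identity. The bound
$\norm{Q}\leq C|\Lambda|$ is not among the numbered assumptions there, but it
belongs to the setting: it is invoked in Section~2.3.1 of that paper and used
in the proof of its Lemma~4.4. It is also shown in \cite{BBDF} that
\eqref{eq:choice} can always be arranged, and that (iv) and (v) hold for the
unique gapped ground state of a local, charge conserving Hamiltonian. These two
facts matter in applications, but they play no role in the proof.

\subsubsection{What the proof uses}
Assumption~(i) is applied only to the two operators $K_\pm$. Assumption~(v) is
applied three times, each time to one operator in $S_-$ and one in $S_+$. The
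shape of $\Lambda$ enters only through these two assumptions and the
disjointness of the strips.

\subsubsection{The index as an eigenvalue}
The proof of Lemma~\ref{lem:eigen} shows that
\[
(T_-+K_--U^*K_-U)\,\Omega\approx\av{T_-}\,\Omega .
\]
Dressing thus preserves the mean of the transported charge and removes its
fluctuations. In \cite{BBDF}, the corresponding statement is that
$\av{Z_-(\phi)}$ is a pure exponential in $\phi$, and \cite{BF} interprets this
function as a full counting statistics. The saving in the present proof comes
from computing a variance in place of the whole generating function.

%======================================================================
\section{Example: The Lieb-Schultz-Mattis theorem}\label{sec:example}
%======================================================================

All the applications in \cite[Section 3]{BBDF} are unchanged. We recall one in
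which $N$ has a plain meaning. Let $U$ be the translation by one site in the
$x_1$-direction, with $U^*Q_xU=Q_{x+e_1}$, and let $\Omega$ be a translation
invariant state satisfying (iv) and (v). Write $Q_{[a,b]}$ for the charge in
$\{a\leq x_1\leq b\}$ and $Q_{[a]}$ for the charge in the layer $\{x_1=a\}$.
Then (i)--(iii) and \eqref{eq:choice} hold with $T_-=-Q_{[0]}$ and
$T_+=Q_{[L/2]}$, and
\[
\Qb=Q_{[0,L/2-1]}-K_--K_+,\qquad N=Q_{[0,L/2]}-K_--U^*K_+U .
\]
So $N$ is the dressed charge of a region that is longer by one layer. The
first step of the proof says that it has a sharp value, which exceeds that of
$\Qb$ by $\av{Q_{[0]}}$. The second says that a dressed charge modulo $1$ is a
sum of two boundary terms, neither of which changes when its boundary is
translated. The mean charge per layer is therefore an integer, up to $\error$.
For one-dimensional particle systems, a related link between bounded charge
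fluctuations and the filling was found by Aizenman, Goldstein and Lebowitz
\cite{AGL}.

%======================================================================
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
%======================================================================

We may assume that $L\geq32$. Let $t=\av{T_-}$ and $\Qb=Q-K_--K_+$. Adding the
real number $\av{\Qb}=\caO(L^d)$ to $K_+$ does not affect Assumption~(iv), so
we may also assume that
\begin{equation}\label{eq:null}
\Qb\,\Omega\approx0 .
\end{equation}

\subsection{Consequences of the assumptions}

All operators in this section have norm $\caO(L^d)$. By (iii),
$U\Omega\approx\av{U}\Omega$, and hence $|\av{U}|\approx1$. It follows that
\begin{equation}\label{eq:inv}
\av{U^*AU}\approx\av{A}.
\end{equation}
By (v) and $d_1(S_-,S_+)\geq L/4$,
\begin{equation}\label{eq:clus}
\av{A_-A_+}\approx\av{A_-}\av{A_+}\qquad\text{for }A_\pm\in\caA_{S_\pm}.
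\end{equation}
We apply (i) to $K_\pm$ with $n=\lfloor L/16\rfloor-1$, for which
$(\partial_\pm^{L/16})^n\subset S_\pm$, and we call $K_\pm^U$ the self-adjoint
part of $R_n$. Then
\begin{equation}\label{eq:KU}
K_\pm^U\in\caA_{S_\pm},\qquad K_\pm^U\approx U^*K_\pm U .
\end{equation}
Finally, we recall two standard bounds, valid for self-adjoint $A,B$ and real
$a$:
\begin{equation}\label{eq:exp}
\norm{\ep{\iu A}-\ep{\iu B}}\leq\norm{A-B},\qquad
|\av{\ep{\iu A}}-\ep{\iu a}|\leq\norm{(A-a)\Omega}.
\end{equation}
The first is Duhamel's bound. The second follows from the spectral theorem and
$|\ep{\iu x}-\ep{\iu a}|\leq|x-a|$.

\subsection{An approximate eigenvector}

We define the self-adjoint operator
\[
N=Q-K_-+T_+-K_+^U .
\]

\begin{lemma}\label{lem:eigen}
$N\Omega\approx-t\,\Omega$.
\end{lemma}

\begin{proof}
The operators $D_\pm=T_\pm+K_\pm-K_\pm^U$ are self-adjoint and belong to
$\caA_{S_\pm}$. We have $\av{D_-}\approx t$ by \eqref{eq:inv} and
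\eqref{eq:KU}. Moreover, by (ii) and \eqref{eq:KU},
\[
U^*\Qb U\approx\Qb+D_-+D_+ .
\]
Apply both sides to $\Omega$. Since $\Qb\Omega\approx0$ and
$\Qb U\Omega\approx\av{U}\Qb\Omega\approx0$, we get
$(D_++t)\Omega\approx-(D_--t)\Omega$. By \eqref{eq:clus},
\begin{equation}\label{eq:key}
\norm{(D_++t)\Omega}^2
\approx-\av{(D_--t)(D_++t)}
\approx-\av{D_--t}\,\av{D_++t}
\approx0 .
\end{equation}
As $N=\Qb+D_+$, the claim follows from \eqref{eq:null}.
\end{proof}

\subsection{The exponential of the charge}

\begin{lemma}\label{lem:exp}
$\av{\ep{2\pi\iu N}}\approx\av{\ep{2\pi\iu\Qb}}$.
\end{lemma}

\begin{proof}
Write $E(A)=\ep{2\pi\iu(Q+A)}$. For self-adjoint $A_\pm\in\caA_{S_\pm}$,
\begin{equation}\label{eq:factor}
E(A_-+A_+)=E(A_-)E(A_+),\qquad E(A_\pm)\in\caA_{S_\pm}.
\end{equation}
Indeed, let $Q_\pm=Q_{\Gamma\cap S_\pm}$ and
$Q_m=Q_{\Gamma\setminus(S_-\cup S_+)}$. The operators $Q_-+A_-$, $Q_m$ and
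$Q_++A_+$ have disjoint supports, and $\ep{2\pi\iu Q_m}=1$. Hence
$E(A_-+A_+)=\ep{2\pi\iu(Q_-+A_-)}\ep{2\pi\iu(Q_++A_+)}$. Setting $A_+=0$ or
$A_-=0$ shows that the two factors are $E(A_-)$ and $E(A_+)$.

Now $E(T_-)\approx1$ by \eqref{eq:choice}, so that
\begin{equation}\label{eq:conj}
E(T_+-K_+^U)\approx E(T_-)E(T_+-K_+^U)=E(T_-+T_+-K_+^U)\approx U^*E(-K_+)U .
\end{equation}
The last step uses $Q+T_-+T_+-K_+^U\approx U^*(Q-K_+)U$ and the first bound in
\eqref{eq:exp}. We conclude that
\[
\av{\ep{2\pi\iu N}}
\approx\av{E(-K_-)}\,\av{E(T_+-K_+^U)}
\approx\av{E(-K_-)}\,\av{E(-K_+)}
\approx\av{\ep{2\pi\iu\Qb}} .
\]
Here the two outer steps are \eqref{eq:factor} and \eqref{eq:clus}, and the
middle one is \eqref{eq:conj} and \eqref{eq:inv}.
\end{proof}

\subsection{Conclusion}

The second bound in \eqref{eq:exp} applies to $2\pi N$ by
Lemma~\ref{lem:eigen}, and to $2\pi\Qb$ by \eqref{eq:null}. With
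Lemma~\ref{lem:exp}, it gives
\[
\ep{-2\pi\iu t}\approx\av{\ep{2\pi\iu N}}\approx\av{\ep{2\pi\iu\Qb}}\approx1 .
\]
Since $|\ep{-2\pi\iu t}-1|=2|\sin\pi t|\geq4\,\dist(t,\bbZ)$, this proves
Theorem~\ref{thm:main}. \qed

\end{document}
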